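\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate, amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Constr}[equation]{Construction}
\newtheorem{Ex}[equation]{Example}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Ques}[equation]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcB}{\mathcal{B}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\title{The $\pi$-sequence of the Ring of Integer-valued Polynomials on a Matrix Ring in Most Degrees, and its Dependence on Ramification}
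\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $V$ be a discrete valuation ring with fraction field $K$, uniformizer $\pi$ and residue field $\F_q$, and let $n\geq 2$. The $\pi$-sequence $\mu_d$ of $\Int_K(M_n(V))$ records the largest denominator of a polynomial of degree $d$ that maps $M_n(V)$ to itself. So far, only its initial terms have been known, even for $n=2$. We determine $\mu_d$ exactly, together with the corresponding element of a regular basis, for all $d$ outside a set of upper density at most $8n^2/q^n$. In these degrees, $\mu_d$ equals the term $\lambda_d$ of the $\pi$-sequence of the integral closure, which is computed from $n$ and $q$ alone. We show that $\lambda_d-\mu_d$ is bounded on average, has exponentially decaying tails, is nonzero on a set of positive lower density, and has maximal order $\log d$. Finally, we prove that no formula in $n$, $q$ and $d$ gives $\mu_d$ in every degree, because the sequence can detect ramification in $V$.

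\medskip
\noindent MSC Primary 13F20 Secondary 13B22, 13H05, 11C08
\end{abstract}

\section{Introduction}

For a domain $D$ with fraction field $K$, let $\Int_K(M_n(D))$ be the ring of polynomials in $K[x]$ that send every $n\times n$ matrix over $D$ to a matrix over $D$. A basic problem about this ring is to find the denominators that occur in each degree, and polynomials that attain them. Over a Dedekind domain the problem is local. So, let $V$ be a discrete valuation ring (DVR) with fraction field $K$, uniformizer $\pi$ and residue field $\F_q$. Let $\Lambda_n\subseteq\overline K$ be the set of roots of the monic polynomials of degree $n$ in $V[x]$, and write
\[
R=\Int_K(M_n(V)),\qquad S=\{g\in K[x]\mid g(\Lambda_n)\subseteq\Lambda_n\}.
\]
By \cite[Cor.\ 16]{PerWer}, $S$ is the integral closure of $R$.

\begin{Def}
The leading coefficients of the polynomials of degree $d$ in $R$, together with $0$, form a fractional ideal $\pi^{-\mu_d}V$, the $d^{\text{th}}$ \textit{characteristic ideal} of $R$. We call $(\mu_d)$ the \textit{$\pi$-sequence} of $R$. The $\pi$-sequence $(\lambda_d)$ of $S$ is defined in the same way. A degree $d$ is \textit{exceptional} if $\mu_d<\lambda_d$.
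\end{Def}

A \textit{regular basis} of $R$ is obtained by choosing, for each $d$, an element of degree $d$ whose leading coefficient generates the characteristic ideal. When $n=1$, the classical formula of P\'olya and Ostrowski gives $\mu_d=\sum_{j\geq1}\lfloor d/q^j\rfloor$ (see \cite[Chap.\ II]{CahCha}). The analogous problem for triangular matrices is solved by a variant of Bhargava's $P$-orderings \cite{Bha,EvrFarJoh}. Much less is known for full matrix rings. Frisch \cite{Fri} gave a criterion for membership in $R$, and Werner \cite{Wer} described generators in terms of monic polynomials of least degree that vanish on $M_n(V/\pi^kV)$. Knowing these least degrees is equivalent to knowing $(\mu_d)$. Evrard and Johnson \cite{EvrJoh} found recursive formulas for $\lambda_d$ when $n=2$ and $V=\Z_{(p)}$, and exhibited an element of $S\setminus R$. Peruginelli and Werner \cite{Source} constructed such an element for all $n\geq2$ and all $V$. They also computed $\mu_d$ for $d\leq q^2+\dots+q^{n+1}$.

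In this paper we study the whole sequence $(\mu_d)$. Throughout, $n\geq2$ and
\[
c=(q-1)+(q^2-1)+\dots+(q^n-1)\geq q^n.
\]
Our main result (Theorem \ref{Main}) is that, for all $n$, $V$ and $N$,
\[
\sum_{d\leq N}(\lambda_d-\mu_d)\leq\frac{8n^2}{c}\,N.
\]
The sums of the $\lambda_d$ and of the $\mu_d$ both grow quadratically in $N$. Their difference is only linear, with a coefficient that is exponentially small in $n$. Since $\lambda_d$ is given by a combinatorial rule (Construction \ref{ell}), we obtain the exact value of $\mu_d$, and a basis element of degree $d$, in all but a proportion $8n^2/q^n$ of the degrees. The estimate can be summed over primes. It then gives the characteristic ideals of $\Int_\Q(M_n(\Z))$ in all but a proportion $16n^2/2^n$ of the degrees (Corollary \ref{Global}).

We do not determine $\mu_d$ in the remaining degrees, and our other two theorems show that some degrees must be left out of any result of this kind. First, the exceptional degrees have positive lower density, and $\lambda_d-\mu_d$ is sometimes of order $\log d$, although large values are exponentially rare (Theorem \ref{Exceptional}). Second, in contrast to the case $n=1$ and to the integral closure, the $\pi$-sequence of $R$ is \textit{not} determined by $n$ and $q$ (Theorem \ref{Ramification}). For instance, when $n=2$ and $q=5^4$, the Witt ring $W(\F_q)$ and the power series ring $\F_q[[t]]$ give different values of $\mu_d$ for infinitely many $d$.

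Instead of $P$-orderings, we use the geometry of the surface $\Spec V[x]$, on which a characteristic polynomial defines a curve of degree $n$. The tools are classical. They are the theory of infinitely near points and complete ideals of Enriques, Zariski and Lipman \cite{Cas,Lip,Lip2}, Max Noether's adjoint conditions, and potential theory on dual graphs as in \cite{BakRum}. Section \ref{Points} sets these up and uses them to describe $S$. Section \ref{Null} proves the main theorem; the key point is that the multiplicities describing $S$ decay geometrically along those points at which a curve of degree $n$ can be singular. Section \ref{Exc} treats the exceptional degrees, and Section \ref{Ram} the dependence on $V$.

\section{Infinitely Near Points and the Integral Closure}\label{Points}

For $k\geq0$, let $N_k=V[x]\cap\pi^kR$ and $J_k=V[x]\cap\pi^kS$. Thus, $N_k$ is the preimage in $V[x]$ of the null ideal of $M_n(V/\pi^kV)$. Frisch's criterion \cite[Sec.\ 6]{Fri} says that
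\begin{equation}\label{Frisch}
g\in N_k\iff g\in(\pi^k,\chi)\text{ for every monic $\chi\in V[x]$ of degree $n$}.
\end{equation}
Membership in $N_k$ or $J_k$ is a congruence condition modulo $\pi^{nk}$ on the entries or on the characteristic polynomials of the matrices $g(A)$, $A\in M_n(V)$. Hence, \textit{we may and do assume that $V$ is complete}. Let $v$ be the valuation of $\overline K$ with $v(\pi)=1$, and let $\len$ denote length as a $V$-module. For a nonzero polynomial $g$, let $v(g)$ be the least valuation of a coefficient, and let $\overline g$ be the reduction of a primitive scalar multiple of $g$. We write $y_+=\max(y,0)$.

By Hensel's lemma, a primitive $g\in V[x]$ is the product of a monic polynomial of degree $\deg\overline g$ and a polynomial that is a unit modulo every power of $\pi$. Let $I$ be an ideal of $V[x]$ containing a power of $\pi$, and let $\tau_d(I)$ be the least $i\geq0$ such that $\pi^ig\in I$ for some monic $g\in V[x]$ of degree $d$. The factorization shows that $\pi^{\tau_d(I)}$ generates the ideal of leading coefficients of $I$ in degree $d$. Therefore,
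\begin{equation}\label{tau}
\len(V[x]/I)=\sum_{d\geq0}\tau_d(I),\qquad \tau_d(N_k)=(k-\mu_d)_+,\qquad\tau_d(J_k)=(k-\lambda_d)_+.
\end{equation}

We next recall the language of infinitely near points \cite{Cas,Lip2}. Let $E_0$ be the curve $\pi=0$ on the regular surface $\Spec V[x]$. A \textit{point} is a closed point of $E_0$ or, inductively, a closed point of the exceptional curve $E_P$ obtained by blowing up a point $P$. The points of $E_P$ are the \textit{children} of $P$, and we regard those of $E_0$ as children of a symbol $0$. The \textit{order} $|P|$ is the number of generations from $0$ to $P$. Let $v_P$ be the order of vanishing along $E_P$, let $e_P=v_P(\pi)$, and let $f_P$ be the degree of $P$ over $\F_q$. Then, $E_P$ is a projective line over $\F_{q^{f_P}}$. We set $v_0=v$ and $e_0=1$.

Write $P\to Q$, and call $P$ \textit{proximate} to $Q$, if $P$ lies on the strict transform of $E_Q$; here $Q=0$ is allowed. A point is \textit{free} if it is proximate only to its parent. Otherwise, it is proximate to exactly two elements and is called a \textit{satellite}. A free point has one satellite child and a satellite has two, and these children are rational over the residue field of their parent. For $0\neq g\in V[x]$, let $\nu_P(g)$ be the multiplicity at $P$ of the strict transform of the curve defined by the primitive part of $g$. We have
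\begin{gather}
v_P(g)=\nu_P(g)+\sum_{P\to Q}v_Q(g),\qquad e_P=\sum_{P\to Q}e_Q\qquad\text{(sums over $Q$)},\label{values}\\
f_Q\nu_Q(g)=\sum_{P\to Q}f_P\nu_P(g),\qquad\deg\overline g=\sum_{P\to0}f_P\nu_P(g)\qquad\text{(sums over $P$)}.\label{proximity}
\end{gather}

\begin{Def}
Let $n_P=\lfloor n/(e_Pf_P)\rfloor$, and let $T$ be the set of points with $n_P\geq1$.
\end{Def}

The set $T$, with its degrees and proximity relation, depends only on $n$ and $q$. Since $e_P$ increases at each satellite, a chain of successive children in $T$ contains fewer than $n$ satellites. If $\deg\overline g\leq n$, then the strict transform of $g$ has intersection number at most $n$ with $\dv(\pi)$, to which $P$ contributes at least $e_Pf_P\nu_P(g)$. Thus,
\begin{equation}\label{multbound}
\nu_P(g)\leq n_P\quad\text{whenever }\deg\overline g\leq n.
\end{equation}
In particular, such a curve passes only through points of $T$. For each $P\in T$, choose a regular curve germ transversal to $E_P$ at a free rational point. Because $V$ is complete, its image in $\Spec V[x]$ is defined by a monic irreducible polynomial $\gamma_P$ of degree $e_Pf_P$.

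From now on, sums over points run over $T$. A \textit{cluster} is a finite set $\Omega\subseteq T$ that contains all points ancestral to its members, and $X_\Omega$ is the surface obtained by blowing up these points. On $X_\Omega$, we write $E_P$ and $E_P^*$ for the strict and total transforms. The $E_P^*$ are pairwise orthogonal, with $(E_P^*)^2=-f_P$.

A \textit{weighting} is a finitely supported function $a\colon T\to\Z$. Define $v_0(a)=0$ and $v_P(a)=a_P+\sum_{P\to Q}v_Q(a)$, and put
\begin{align*}
I(a)&=\{g\in V[x]\mid v_P(g)\geq v_P(a)\text{ for all }P\in T\},& H(a)&=\sum_Pf_P\frac{a_P(a_P+1)}2,\\
\rho_Q(a)&=f_Qa_Q-\sum_{P\to Q}f_Pa_P\quad(Q\in T),&\deg a&=\sum_{P\to0}f_Pa_P.
\end{align*}
By \eqref{values}, the conditions defining $I(a)$ need only be imposed on a cluster containing the support of $a$. We call $a$ \textit{consistent} if every $\rho_Q(a)\geq0$. In that case, $a\geq0$ and the support of $a$ is a cluster. The next lemma collects standard facts; part (1) is the Hoskin--Deligne formula and part (3) is Enriques' unloading.

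\begin{Lem}\label{Classical}
Let $a$ be a weighting.
\begin{enumerate}[(1)]
\item If every $v_P(a)\geq0$, then $\len(V[x]/I(a))\leq H(a)$. Equality holds if $a$ is consistent.
\item If $a$ is consistent, then $\gamma_a=\prod_Q\gamma_Q^{\rho_Q(a)/f_Q}$ is a monic polynomial of least degree in $I(a)$, and its degree is $\deg a$. Moreover, $\nu_P(\gamma_a)=a_P$ if $\rho_Q(a)=0$ for all proper ancestors $Q\in T$ of $P$.
\item There is a consistent weighting $\hat a$, determined by $a$ and $T$ alone, with $I(\hat a)=I(a)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Work on $X_\Omega$, where $\Omega$ contains the support of $a$. Let $Z=\sum a_PE_P^*=\sum_{P\in\Omega}v_P(a)E_P$, so that $\rho_Q(a)=-Z\cdot E_Q$ and $\deg a=Z\cdot E_0$. For $g\neq0$, let $Z_g=\sum_{P\in\Omega}v_P(g)E_P$. Then, $g\in I(a)$ means that $Z_g\geq Z$.

(1) The ring $V[x]/I(a)$ embeds in $H^0(\mcO_Z)$, and $H^1(\mcO_Z)$ is a quotient of $H^1(\mcO_{X_\Omega})=0$. By Riemann--Roch, $H^0(\mcO_Z)$ has length $-\frac12Z\cdot(Z+\sum E_P^*)=H(a)$. A line bundle of non-negative degree on all exceptional curves has no $H^1$ \cite[Thm.\ 12.1]{Lip}. If $a$ is consistent, this applies to $\mcO(-Z)$, and the embedding is onto.

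(2) Let $a^Q$ be the restriction of $\nu(\gamma_Q)$ to $Q$ and its ancestors. Then, $\gamma_Q\in I(a^Q)$. Beyond $Q$, the curve $\gamma_Q$ passes only through free points. So, \eqref{proximity} shows that $\deg a^Q=\deg\gamma_Q$, that $\rho_Q(a^Q)=f_Q$, and that $\rho_P(a^Q)=0$ for $P\neq Q$. A weighting is determined by the numbers $\rho_Q$, so $a=\sum_Q(\rho_Q(a)/f_Q)a^Q$. This proves everything except minimality. If $g\in I(a)$ is monic, then $\deg g\geq Z_g\cdot E_0\geq Z\cdot E_0$.

(3) We always have $Z_g\cdot E_Q\leq0$. If $\rho_Q(a)<0$ and $Z_g\geq Z$, then $(Z_g-Z)\cdot E_Q<0$, so $Z_g\geq Z+E_Q$. Hence, we may replace $Z$ by $Z+E_Q$ without changing the ideal. The process stops because the ideal is nonzero.
\end{proof}

To find the weighting that belongs to $J_k$, we use the dual graph $\Gamma$. Its vertex set is $T\cup\{0\}$, and $Q\sim Q'$ if $E_Q$ meets $E_{Q'}$ on $X_\Omega$ for all large $\Omega$. Blowing up a free point adds a leaf, and blowing up a satellite subdivides an edge. By the bound on the number of satellites in a chain, $\Gamma$ is a locally finite tree, the orders of adjacent vertices differ by at most $n$, and each point is at distance at most $2^n$ from its parent. Give the edge $QQ'$ the weight $w_{QQ'}=e_Qe_{Q'}(E_Q\cdot E_{Q'})\leq n^2$.

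For a real function $\ell$ on $T\cup\{0\}$, define
\[
m_P(\ell)=\sum_{P\to Q}\ell_Q-\ell_P,\qquad i_\ell(Q,Q')=w_{QQ'}\Big(\frac{\ell_Q}{e_Q}-\frac{\ell_{Q'}}{e_{Q'}}\Big).
\]
We call $i_\ell$ the \textit{flow} of $\ell$. The sums defining $v_P$, $\rho_Q$ and $\deg$ are finite, so they make sense for $m(\ell)$, and $v_P(m(\ell))=\ell_0e_P-\ell_P$. Computing on a large cluster and using $\dv(\pi)\cdot E_Q=0$, we find
\begin{equation}\label{Laplace}
\sum_{Q'\sim Q}i_\ell(Q,Q')=-e_Q\rho_Q(m(\ell))\quad(Q\in T),\qquad\sum_{Q'\sim0}i_\ell(0,Q')=\deg m(\ell).
\end{equation}
Say that $\ell$ is \textit{subharmonic} if $\rho_Q(m(\ell))\geq0$ for all $Q\in T$, and \textit{harmonic} if equality always holds. By \eqref{Laplace}, subharmonic means that $\ell/e$ is bounded at each $Q\in T$ by its weighted mean over the neighbors of $Q$. Thus, the maximum of two subharmonic functions is subharmonic. We also have a maximum principle: a subharmonic function that is non-positive at $0$ and outside a finite set is non-positive everywhere. The function $e$ is harmonic. The function $\ell_Q=-v_Q(g)$ has $m(\ell)=\nu(g)$, so it is subharmonic by \eqref{proximity}, and it is harmonic if $\deg\overline g\leq n$.

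Let $\vol$ be the Haar probability measure on the module $W$ of polynomials in $V[x]$ of degree less than $n$. For $Q\in T\cup\{0\}$, let $h_Q$ be the largest value of $v_Q$ on monic polynomials of degree $n$ in $V[x]$, let $W_{Q,j}=\{g\in W\mid v_Q(g)\geq j\}$, and put
\begin{equation}\label{Udef}
U_Q=\sum_{h_Q-e_Q<j\leq h_Q}\vol(W_{Q,j}).
\end{equation}

\begin{Lem}\label{U}
The function $U$ is harmonic, $U_0=1$, and $\deg m(U)=c$. The $e_Q$ terms of \eqref{Udef} are powers of $q$ that lie between $q^{-n^2|Q|}$ and $q^{1-|Q|/n}$, and the ratio of any two of them is at most $q^n$.
\end{Lem}
\begin{proof}
Induction using \eqref{values} and \eqref{multbound} gives $h_Q\leq n|Q|e_Q$, and a monic multiple of $\gamma_Q$ gives $h_Q\geq|Q|$. By Hensel's lemma, $v_Q(g)\leq h_Q$ for every primitive $g\in W$. Hence, $W_{Q,j}=\pi W_{Q,j-e_Q}$ for $j>h_Q$, which bounds the ratios. For $j\geq0$, the module $W_{Q,j}$ contains $\pi^{\lceil j/e_Q\rceil}W$ and meets $V$ in $\pi^{\lceil j/e_Q\rceil}V$. This bounds the terms.

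The set of $g\in W$ with $v_Q(x^n+g)\geq j$ is a coset of $W_{Q,j}$ if $j\leq h_Q$, and is empty otherwise. Summing a geometric series, we get
\[
U_Q=(q^n-1)\sum_{j>h_Q}\vol(W_{Q,j})=(q^n-1)\int_W\big(v_Q(g)-v_Q(x^n+g)\big)\,dg.
\]
So, $U$ is an integral of harmonic functions, and $\deg m(U)=(q^n-1)\int_W(n-\deg\overline g)\,dg$. For $1\leq i\leq n$, the event $\deg\overline g<i$ has probability $(q^i-1)/(q^n-1)$. Thus, $\deg m(U)=c$.
\end{proof}

\begin{Constr}\label{ell}
Call $\ell\colon T\cup\{0\}\to\Z_{\geq0}$ \textit{admissible of level $k$} if it is subharmonic, has finite support, and $\ell_0=k$. One such function vanishes on all of $T$. The maximum principle gives $\ell\leq kU$, and $kU<1$ outside a finite set. So, there are finitely many admissible functions of level $k$, and their maximum $\ell^k$ is admissible. It depends only on $n$, $q$ and $k$.

To compute $\ell^k$, start with $\ell_0=k$ and $\ell_P=\lfloor knq^{1-|P|/n}\rfloor$, and subtract $1$ from $\ell_Q$ whenever $\rho_Q(m(\ell))<0$. By \eqref{Laplace}, each step preserves the inequality $\ell\geq\ell^k$, so the process ends at $\ell^k$.
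\end{Constr}

\begin{Prop}\label{Closure}
We have $J_k=I(m(\ell^k))$. Consequently,
\[
\lambda_d=\max\{k\mid\deg m(\ell^k)\leq d\}\leq d/c.
\]
\end{Prop}
\begin{proof}
Let $g\in I(m(\ell^k))$, so that $v_Q(g/\pi^k)\geq-\ell^k_Q$ for all $Q$. Then, $g/\pi^k$ is regular at every point of $T$ of large order. The minimal polynomial of any $\alpha\in\Lambda_n$ passes through such a point, and its strict transform is finite over $V$. Hence, $g(\alpha)/\pi^k$ is integral, and $g\in J_k$.

Conversely, let $0\neq g\in J_k$. The function with $\ell_0=k$ and $\ell_P=(ke_P-v_P(g))_+$ is subharmonic, and it suffices to show that its support is finite. If $\nu_P(g)=0$, then a root $\alpha$ of $\gamma_P$ satisfies $v_P(g)/e_P=v(g(\alpha))\geq k$, so $\ell_P=0$. Put $\sigma_P=\sum_{P\to Q}\ell_Q$. Using \eqref{values} when $\nu_P(g)>0$, we see that $\ell_P\leq(\sigma_P-1)_+$ in all cases. So, a free child $P'$ of $P$ has $\sigma_{P'}\leq(\sigma_P-1)_+$, and a satellite child has $\sigma_{P'}\leq2\sigma_P$. As a chain contains fewer than $n$ satellites, $\sigma_P=0$ once $|P|$ is large.

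The formula for $\lambda_d$ now follows from \eqref{tau} and Lemma \ref{Classical}(2). Finally, $\ell^k\leq kU$ with equality at $0$, so $\deg m(\ell^k)\geq ck$ by \eqref{Laplace}.
\end{proof}

\begin{Ex}
Let $n=k=2$ and $V=\Z_2$. On $T$, the function $\ell^2$ is $1$ at the two satellites of order $2$ and vanishes elsewhere. Lemma \ref{Classical}(2) yields $x(x^2+2)(x-1)((x-1)^2+2)(x^2+x+1)^2$, which is the numerator of the polynomial constructed in \cite{Source}.
\end{Ex}

The bound $d/c$ is nearly attained in the following special degrees.

\begin{Lem}\label{Special}
For large $s$, the function $\ell=(q^sU-q^ne)_+$ is admissible of level $q^s-q^n$, and it equals $q^sU-q^ne$ at all $P$ with $n^2|P|\leq s-n$. Hence, $\lambda_{cq^s}\geq q^s-q^n$.
\end{Lem}
\begin{proof}
The function is a maximum of two harmonic functions. If $\ell_Q>0$, then one of the terms $q^s\vol(W_{Q,j})$ of $q^sU_Q$ exceeds $q^n$, so all of them are integers. The bounds in Lemma \ref{U} give finite support and the stated equality. Thus, $\deg m(\ell)=cq^s$ by \eqref{Laplace}, and $\gamma_{m(\ell)}\in J_{q^s-q^n}$.
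\end{proof}

\section{Null Ideals and $\pi$-sequences}\label{Null}

By Proposition \ref{Closure} and \eqref{tau}, the ideal $J_k$ is known and has colength at least $ck^2/2$. Our main theorem says that $N_k$ is only slightly smaller.

\begin{Thm}\label{Main}
Let $n\geq2$, and let $V$ be any DVR with residue field $\F_q$.
\begin{enumerate}[(1)]
\item For all $k\geq0$, we have $\len(J_k/N_k)\leq8n^2k$.
\item For all $N\geq0$, we have $\sum_{d\leq N}(\lambda_d-\mu_d)\leq8n^2N/c$.
\item There is a set $\mcE\subseteq\N$, depending only on $n$ and $q$, such that $|\mcE\cap[0,N]|\leq8n^2N/c$ for all $N$, and
\[
\mu_d=\max\{k\mid\deg m(\ell^k)\leq d\}\quad\text{for all }d\notin\mcE.
\]
For $d\notin\mcE$, the element of degree $d$ in a regular basis of $R$ can be taken to be $x^{d-\deg a}\gamma_a/\pi^{\mu_d}$, where the consistent weighting $a$ depends only on $n$, $q$ and $d$.
\end{enumerate}
\end{Thm}

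(If $V$ is not complete, then $\gamma_a$ is to be replaced by a monic polynomial over $V$ congruent to it modulo $\pi^{\mu_d}$.)

The proof rests on two lemmas. Fix $k$, write $\ell=\ell^k$ and $m=m(\ell)$, and let $\Omega$ be the support of $m$. For a monic $\chi\in V[x]$, let $a^\chi$ be the weighting that equals $\nu_P(\chi)-1$ on $\Omega$ and $0$ elsewhere. The first lemma is a form of Noether's adjoint conditions.

\begin{Lem}\label{Adjoint}
Let $\chi$ be monic of degree at most $n$, and let $g\in V[x]$. Assume that $v_P(g)\geq v_P(m)+v_P(a^\chi)$ for all $P\in\Omega$ with $\ell_P=0$ and $\nu_P(\chi)>0$. Then, $g\in(\pi^k,\chi)$.
\end{Lem}
\begin{proof}
Let $P\in T\setminus\Omega$. Since $m$ vanishes at $P$ and its descendants, $\ell$ has the constant value $\sum_{P\to Q}\ell_Q$ along an infinite chain of free rational descendants of $P$. As $\ell$ has finite support, $\ell_Q=0$ whenever $P\to Q$.

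On $X_\Omega$, let $C$ be the strict transform of the divisor of $\chi$, let $K_\Omega=\sum_{P\in\Omega}E_P^*$, and let $A=\sum a^\chi_PE_P^*$. Then, $A+C=\dv(\chi)-K_\Omega$, so we have an exact sequence
\[
0\to\chi\,\mcO(K_\Omega)\to\mcO(-A)\to\mcO(-A)|_C\to0.
\]
For a single blow-up with exceptional curve $E$, the sheaf $\mcO(E)$ has direct image $\mcO$ and no higher direct images. By induction, $H^1(\mcO(K_\Omega))=0$.

Each closed point of $C$ belongs to $T\setminus\Omega$. So, every $E_Q$ through it has $\ell_Q=0$, and hence $v_Q(g/\pi^k)\geq v_Q(a^\chi)$. This means that $g/\pi^k$ is a section of $\mcO(-A)$ on a neighborhood of $C$. Its restriction to $C$ lifts to a global section $h$ of $\mcO(-A)$. Since $h$ has no poles away from the exceptional curves, $h\in V[x]$. Restricting to the generic fiber, we get $g-\pi^kh\in\chi K[x]\cap V[x]=\chi V[x]$.
\end{proof}

By \eqref{multbound}, $a^\chi_P$ can be positive only when $n_P\geq2$. The second lemma shows that little of the weight of $m$ lies on such points. Put $\omega_P=m_P/(e_Pf_P)$.

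\begin{Lem}\label{Decay}
If $n_P\geq2$, then the sum of $\omega$ over the children of $P$ is at most $\big(1-\frac1{4e_P}\big)\omega_P$. Consequently, $\sum\omega_{P'}/e_{P'}\leq4\omega_P$, where $P'$ runs over $P$ and its descendants with $n_{P'}\geq2$.
\end{Lem}
\begin{proof}
We first claim that a free point $P'\in T$ with parent $Q$ satisfies
\[
(1-q^{-f_{P'}})\ell_Q\leq m_{P'}\leq\ell_Q.
\]
Since $m_{P'}=\ell_Q-\ell_{P'}$, the upper bound is clear, and so is the lower bound when $|P'|$ is large. Now, $P'$ has $q^{f_{P'}}$ free rational children, all in $T$. By descending induction and consistency, $m_{P'}\geq(q^{f_{P'}}-1)\ell_{P'}$, which is equivalent to the lower bound.

Write $e=e_P$ and $f=f_P$. Let $y_0$, $y_1$ and $y_2$ be the sums of $f_{P'}m_{P'}$ over the children $P'$ of $P$ that are, respectively, satellites, free and rational, and not rational. Then, $y_0+y_1+y_2\leq fm_P$. Because $n_P\geq2$, all children of degree $2f$ lie in $T$. So, the claim gives
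\[
y_2\geq f(q^{2f}-q^f)(1-q^{-2f})\ell_P\geq\tfrac34fq^f\ell_P\geq\tfrac34y_1,
\]
and hence $y_1+\frac14y_2\leq\frac34(y_1+y_2)$. The sum of $\omega$ over the children is therefore at most
\[
\frac1{ef^2}\Big(\frac e{e+1}y_0+y_1+\frac14y_2\Big)\leq\Big(1-\frac1{4e}\Big)\frac{y_0+y_1+y_2}{ef^2}\leq\Big(1-\frac1{4e}\Big)\omega_P.
\]
The last assertion follows by telescoping.
\end{proof}

We can now build a large ideal inside $N_k$. Let $\psi\in V[x]$ be monic of degree $j\leq n$ and irreducible modulo $\pi$, and let $r=\lfloor n/j\rfloor$. We take one such $\psi$ for each point of $T$ of order $1$. The points of $T$ over $(\pi,\psi)$ that are proximate to $0$ form a chain $P_1,\dots,P_r$, where $P_i$ has local parameters $\psi$ and $\pi/\psi^{i-1}$. We have $e_{P_i}=i$, $f_{P_i}=j$ and $n_{P_r}=1$. The valuation $v_{P_r}$ is monomial, with values $1$ on $\psi$ and $r$ on $\pi$. It follows that $h_{P_r}=r$ and that $\vol(W_{P_r,i})=q^{-ij}$ for $1\leq i\leq r$. Thus,
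\begin{equation}\label{chainbound}
\ell_{P_r}\leq kU_{P_r}\leq k/(q^j-1).
\end{equation}

\begin{Constr}\label{Ik}
Define a weighting $b$ on the points over each $(\pi,\psi)$ as follows. If $\ell_{P_r}=0$, let $b=0$ on these points. Otherwise, let
\[
b_{P_1}=r-1,\qquad b_{P_i}=-1\quad(2\leq i\leq r),\qquad b_P=n_P-1\quad\text{for all other }P\in\Omega,
\]
and let $b=0$ outside $\Omega$. (If $k>0$, then each $P_i\in\Omega$, by the first paragraph of the proof of Lemma \ref{Adjoint}.) Put $I_k=I(m+b)$.
\end{Constr}

\begin{Prop}\label{Sandwich}
We have $I_k\subseteq N_k\subseteq J_k$ and $\len(J_k/I_k)\leq8n^2k$.
\end{Prop}
\begin{proof}
When $\ell_{P_r}>0$, we have $v_{P_i}(b)=r-i$. It follows that $v_P(b)\geq0$ for all $P$. Let $g\in I_k$. By \eqref{Frisch} and Hensel's lemma, it is enough to show that $g\in(\pi^k,\chi)$ when $\chi$ is monic and $\overline\chi$ divides $\overline\psi^{\,r}$ for some $\psi$. If $\ell_{P_r}=0$, then $v_{P_r}(g)\geq kr$, so $g\in(\pi,\psi^r)^k\subseteq(\pi^k,\chi)$. Assume that $\ell_{P_r}>0$. By \eqref{proximity}, $\sum_i\nu_{P_i}(\chi)\leq r$, so $v_{P_i}(a^\chi)\leq r-i=v_{P_i}(b)$. By \eqref{multbound} and induction, $v_P(a^\chi)\leq v_P(b)$ for all $P$ over $(\pi,\psi)$. At all other points, $v_P(a^\chi)\leq0$. Thus, Lemma \ref{Adjoint} applies.

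By Lemma \ref{Classical}(1),
\begin{equation}\label{cost}
\len(J_k/I(m+b))\leq H(m+b)-H(m)=\sum_Pf_P\Big(m_Pb_P+\frac{b_P(b_P+1)}2\Big).
\end{equation}
Note that this holds for every weighting $b$ with all $v_P(b)\geq0$. In our case, only those $\psi$ with $r\geq2$ and $\ell_{P_r}\geq1$ contribute. Fix one, and abbreviate $m_i=m_{P_i}$ and $\ell_i=\ell_{P_i}$. We have $m_1\geq\dots\geq m_r$, $m_1=k-\ell_1$ and $\sum_im_i=rk-\ell_r$. Hence,
\[
m_1-m_r\leq\sum_i(m_1-m_i)=\ell_r-r\ell_1\leq\ell_r.
\]
The chain $P_1,\dots,P_r$ therefore contributes at most
\[
j\Big(\ell_r+\frac{r(r-1)}2\Big)\leq\frac{jr^2\ell_r}2\leq\frac{n^2\ell_r}{2j}.
\]
Any other $P\in\Omega$ over $(\pi,\psi)$ contributes only if $n_P\geq2$. Since $m_P\geq1$, it then contributes at most
\[
f_Pm_P\frac{(n_P-1)(n_P+2)}2\leq\frac9{16}f_Pm_Pn_P^2\leq\frac{9n^2}{16}\cdot\frac{\omega_P}{e_P}.
\]
Such a point equals, or descends from, a child $P'\neq P_{i+1}$ of some $P_i$ with $i<r$. By consistency, the sum of $f_{P'}m_{P'}$ over all these children is at most $j(m_1-m_r)$, so the sum of the $\omega_{P'}$ is at most $\ell_r/j$. By Lemma \ref{Decay}, the points off the chain contribute at most $9n^2\ell_r/(4j)$.

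There are $q$ polynomials $\psi$ of degree $1$, and at most $(q^j-1)/j$ of degree $j\geq2$. By \eqref{chainbound}, the sum in \eqref{cost} is at most $\frac{11}4n^2k\big(2+\sum_{j\geq2}j^{-2}\big)\leq8n^2k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Part (1) follows from Proposition \ref{Sandwich}. Given $N$, take $k=\lambda_N\leq N/c$. For $d\leq N$, \eqref{tau} gives $\lambda_d-\mu_d\leq\tau_d(I_k)-\tau_d(J_k)$. The differences on the right are non-negative for all $d$, and their sum is $\len(J_k/I_k)\leq8n^2N/c$. This proves (2).

For any $k$ and $i$, we have $(I_k:\pi^i)=I(a)$, where $a$ is the weighting on $\Omega$ with $v_P(a)=v_P(m+b)-ie_P$ for $P\in\Omega$. By Lemma \ref{Classical}, $\gamma_{\hat a}$ is a monic polynomial of least degree in this ideal. So, $\tau_d(I_k)$ depends only on $n$, $q$, $k$ and $d$. Let $\mcE$ be the set of $d$ such that $\tau_d(I_k)>k-\lambda_d$ for all $k\geq\lambda_d$. The previous paragraph bounds $|\mcE\cap[0,N]|$. If $d\notin\mcE$, choose $k$ with $\tau_d(I_k)=k-\lambda_d$, and take $i=k-\lambda_d$. Then, $\deg\hat a\leq d$ and $\gamma_{\hat a}/\pi^{\lambda_d}\in R$. Together with Proposition \ref{Closure}, this proves (3).
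\end{proof}

\begin{Rem}
The dependence on $q$ in part (2) is best possible. Let $N=q(c+n)$. The results of \cite{Source} show that $\mu_d<q\leq\lambda_d$ for $N-q\leq d<N$. So, $8n^2$ cannot be replaced by a number smaller than $1/2$.
\end{Rem}

\begin{Cor}\label{Global}
The $d^{\text{th}}$ characteristic ideals of $\Int_\Q(M_n(\Z))$ and of its integral closure are equal for all but at most $16n^22^{-n}N$ of the degrees $d\leq N$. Among polynomials of degree at most $N$, the index of the ring in its integral closure is at most $\exp(16n^22^{-n}N)$.
\end{Cor}
\begin{proof}
The formation of both rings commutes with localization \cite[Sec.\ 3]{Source}. Sum Theorem \ref{Main}(2) over all primes $p$, with weights $1$ and $\log p$, respectively. Then, use $c\geq2^{n-2}p^2$ and the fact that $\sum_pp^{-2}$ and $\sum_pp^{-2}\log p$ are both less than $1/2$.
\end{proof}

\section{The Exceptional Degrees}\label{Exc}

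In this section, $n$ and $V$ are fixed, and constants may depend on them.

\begin{Thm}\label{Exceptional}\mbox{}
\begin{enumerate}[(1)]
\item There exist $C>0$ and $0<\theta<1$ such that $\sum_{d\leq N}(\lambda_d-\mu_d-t)_+\leq C\theta^tN$ for all integers $N,t\geq0$.
\item The set of exceptional degrees has positive lower density.
\item We have $0<\limsup_{d\to\infty}(\lambda_d-\mu_d)/\log d<\infty$.
\end{enumerate}
\end{Thm}

\begin{proof}[Proof of (1)]
Keep the notation of Section \ref{Null}, with $k=\lambda_N$. Let $b_P=n_P-1$ for $P\in\Omega$ with $|P|>t/n$, and let $b_P=0$ otherwise. We have $a^\chi_P-b_P\leq n$ for $|P|\leq t/n$ and $a^\chi_P-b_P\leq0$ for all other $P$. By induction, $v_P(a^\chi)\leq v_P(b)+te_P$ for every monic $\chi$ of degree $n$. So, $\pi^tI(m+b)\subseteq N_k$ by Lemma \ref{Adjoint}. For $d\leq N$, this gives $(\lambda_d-\mu_d-t)_+\leq\tau_d(I(m+b))-\tau_d(J_k)$. By \eqref{cost}, the sum in (1) is at most $n^2\sum\omega_P$, where $P$ runs over the points with $n_P\geq2$ and $|P|>t/n$. By Lemma \ref{Decay}, the points of order $i$ contribute $O(k(1-\frac1{4n})^i)$, and $k\leq N$.
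\end{proof}

For (2), and again in Section \ref{Ram}, we need the Fermat basis \cite[Sec.\ II.2]{CahCha}. Let $L$ be a finite extension of $K$ with valuation ring $O$, uniformizer $\varpi$, and residue field of order $q_L$. Let $\delta(z)=(z-z^{q_L})/\varpi$, and let $\delta_j$ be its $j^{\text{th}}$ iterate, with $\delta_0=z$. If $i=\sum i_jq_L^j$ in base $q_L$, put $F_i=\prod_j\delta_j^{i_j}$. Then, the $F_i$ form a regular basis of $\Int(O)=\{h\in L[z]\mid h(O)\subseteq O\}$. In particular, their reductions modulo $\varpi$ are linearly independent as functions on $O$. Up to sign, $\varpi^{w_L(i)}F_i$ is a monic polynomial in $O[z]$, where $w_L(i)=\sum_{j\geq1}\lfloor i/q_L^j\rfloor$.

For the rest of this section, $\psi\in V[x]$ is monic of degree $n$ and irreducible modulo $\pi$, $\zeta$ is a root of $\psi$, $L=K(\zeta)$, and $\varpi=\pi$.

\begin{proof}[Proof of (2)]
Let $\Sigma=\{\alpha\in\Lambda_n\mid v(\psi(\alpha/\pi))>0\}$, which is a subset of $\pi O$. List the polynomials $x^b/\pi^a$, for the reduced fractions $a/b\in[0,1)$ with $b\leq n$, in increasing order of $a/b$, and append $\psi(x/\pi)$. Call the list $t_1,t_2,\ldots$. On $\Sigma$, all the $t_i$ have positive valuation. At any other $\alpha\in\Lambda_n$, there is a first $i$ with $v(t_i(\alpha))\leq0$, and this $t_i(\alpha)$ is a unit. So, if the exponents $c_1,c_2,\ldots$ are chosen large enough, starting with the last, then
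\[
G=\prod_i\big(1-t_i^{\,q^{n!}-1}\big)^{c_i}
\]
is congruent to $1$ modulo $\pi$ on $\Sigma$, and has valuation at least $1$ on $\Lambda_n\setminus\Sigma$.

Let $u=\psi(x/\pi)/\pi$. For a suitable constant $C_1$ and all $M\geq1$, the polynomials
\[
G^{C_1M}(x/\pi)^jF_i(u),\qquad0\leq j<n,\quad0\leq i<M,
\]
lie in $S$ and have degree $O(M)$. Restrict them to $\pi\zeta+\pi^2O$, which $u$ maps onto $O$, and reduce modulo $\pi$. Their $\F_q$-span is then an $M$-dimensional $\F_{q^n}$-space of functions. The $\F_q$-valued functions in this space form an $\F_q$-space of dimension at most $M$. By \eqref{Frisch}, every $g\in R$ has $g(\alpha)\in V[\alpha]\subseteq V+\pi O$ for $\alpha\in\Sigma$, and so gives an $\F_q$-valued function. Hence, $R$ has colength at least $(n-1)M$ in $S$ in degrees $O(M)$. In other words, there is $\varepsilon>0$ with $\sum_{d\leq N}(\lambda_d-\mu_d)\geq\varepsilon N$ for large $N$. Choose $t\geq1$ with $C\theta^t\leq\varepsilon/2$. By (1), at least $\varepsilon N/(2t)$ of the degrees $d\leq N$ are exceptional.
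\end{proof}

\begin{Lem}\label{Descent}
Let $A$ be $V$ or $O$, with residue field of order $q_A$, and let $h$ be a nonzero polynomial over $L$ in the variables $z=(z_1,\dots,z_l)$. Then, there is $a\in A^l$ such that $h_1(z)=h(a+\pi z)$ satisfies $v(h_1)\leq v(h)+(\deg\overline h)/q_A$ and $\deg\overline{h_1}\leq(\deg\overline h)/q_A$.
\end{Lem}
\begin{proof}
The multiplicities of $\overline h$ at the points of $(A/\pi A)^l$ add up to at most $q_A^{l-1}\deg\overline h$, by the Schwartz--Zippel lemma with multiplicities \cite{DKSS}. Choose $a$ at which the multiplicity $\nu$ is at most $(\deg\overline h)/q_A$. Some term of $h_1$ of degree $\nu$ has valuation $v(h)+\nu$, and all terms of higher degree have larger valuation.
\end{proof}

\begin{proof}[Proof of (3)]
For the upper bound, take $N=d$ and $C\theta^td<1$ in (1). For the lower bound, let $s$ be large, let $\kappa=q^s$ and $k=\mu_{c\kappa}$, and let $g\in N_k$ be monic of degree $c\kappa$. By Lemma \ref{Special}, it suffices to find $\varepsilon>0$, independent of $s$, with $k\leq\kappa-\varepsilon s$.

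The function $\eta_Q=\kappa(e_Q-U_Q)-v_Q(g)$ is subharmonic, with $\eta_0=0$ and $\deg m(\eta)\leq0$. Direct the edges of $\Gamma$ away from $0$. By \eqref{Laplace}, the total flow of $\eta$ out of a vertex is at most the flow into it, the latter being $0$ at the vertex $0$. Let $D=\lfloor s/(3n^3)\rfloor$. By Lemma \ref{U}, $\eta$ and its flow are integers within distance $3D$ of $0$. There are two cases.

Assume first that $\eta$ does not vanish identically within distance $D$ of $0$. Let $Q$ be a vertex closest to $0$ that has an outgoing edge of nonzero flow. Then, $\eta_Q=0$, and some edge out of $Q$ has negative flow. This edge extends to an infinite ray on which the flow is negative. On the first $D$ edges of the ray, the flow is at most $-1$. As the weights are at most $n^2$, we have $\eta/e\geq D/n^2$ on the rest of the ray. But, $g\in J_k$, so $v_P(g)\geq ke_P$ for all but finitely many $P$. Hence, $k\leq\kappa-D/n^2$.

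Now, assume that $\eta=0$ within distance $D$ of $0$, and let $r=\lfloor D/2^n\rfloor-1$. Let $Q$ be the point of order $r$ on the curve $x=0$, and let $P$ be the child of $Q$ defined by $\psi(x/\pi^r)$. Then, $\eta_Q=\eta_P=0$ and $e_Q=e_P=1$. We have $h_Q=nr$ and $h_P=nr+1$, and $v_P=v_Q$ on $W$. So, $U_Q=q^nU_P$. Put $g_0(z)=g(\pi^r(\zeta+\pi z))$ and $A_i=\kappa U_P(q^n-1)q^{-ni}$. Since $v_P(g)=v(g_0)$ and $v_Q(g)=v(g_0(z/\pi))$, we get $\deg\overline{g_0}\leq v_P(g)-v_Q(g)=A_0$. Applying Lemma \ref{Descent} repeatedly over $O$, we obtain polynomials $g_i$ with
\[
\deg\overline{g_i}\leq A_i,\qquad v(g_i)\leq\kappa-\frac{A_i}{q^n-1}.
\]
The values of $g_i$ on $O$ are values of $g$ at elements of $\pi^rO$ of degree $n$. By \eqref{Frisch}, they lie in $\pi^k(V+\pi^rO)$. As $A_0\geq q^{s/2}$, we may choose $i$ with $r/(2q^n)<A_i\leq r/2$.

If $\overline{g_i}$ is constant, then $k\leq v(g_i)\leq\kappa-r/(2q^{2n})$. If not, let $\sigma$ generate the Galois group of $L/K$, write $z=\sum_{j<n}z_j\zeta^j$ with $z_j\in V$, and regard $h=g_i(z)-g_i^\sigma(\sigma z)$ as a polynomial in the $z_j$. Its values on $V^n$ lie in $\pi^{k+r}O$. The linear forms $z$ and $\sigma z$ are independent modulo $\pi$, so $v(h)=v(g_i)\leq\kappa$ and $\deg\overline h\leq r/2$. Apply Lemma \ref{Descent} over $V$ until the reduction is constant. This produces a value of $h$ of valuation at most $\kappa+\frac r2(q^{-1}+q^{-2}+\cdots)\leq\kappa+r/2$. Hence, $k\leq\kappa-r/2$. Since $D$ and $r$ grow linearly with $s$, we are done.
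\end{proof}

\section{Dependence on Ramification}\label{Ram}

Outside $\mcE$, the value of $\mu_d$ depends only on $n$, $q$ and $d$. We now show that this can fail on $\mcE$.

\begin{Thm}\label{Ramification}
Let $p\geq5$ be prime, and let $q\geq70p$ be a power of $p$. Let $V$ and $V'$ be DVRs with residue field $\F_q$, such that $p$ is a uniformizer of $V$ but not of $V'$. Then, the $\pi$-sequences of the rings of integer-valued polynomials on $M_2(V)$ and on $M_2(V')$ differ in infinitely many degrees.
\end{Thm}

We will estimate $\len(J_k/N_k)$ closely enough to see $v(p)$. Until the end of the proof, $n=2$, and $V$ is any complete DVR whose residue field is as in the theorem; note that $q\geq p^2$. Let $\kappa=q^s$ and $k=\kappa-q^2$, where $s\to\infty$, and let $\ell$, $m$ and $\Omega$ be as in Section \ref{Null}.

The points with $n_P=2$ are the points $P(a,i)$ of order $i$ on the curves $x=a$, where $a\in V$ is taken modulo $\pi^i$. Let $P'(a,i)$ be the satellite child of $P(a,i)$. The valuations of $P(a,r)$ and $P'(a,r+1)$ are monomial in $(\pi,x-a)$, with values $(1,r)$ and $(2,2r+1)$. So, \eqref{Udef} gives
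\begin{equation}\label{Uvalues}
U_{P(a,r)}=q^{-3r},\qquad U_{P'(a,r+1)}=(q+1)q^{-3r-2}.
\end{equation}

An element $\alpha\in\Lambda_2\setminus V$ generates a quadratic extension $L$, with valuation ring $O$ and nontrivial automorphism $\sigma$. We have $V[\alpha]=V+\pi^rO$ for some $r\geq0$, which we call the \textit{index} of $\alpha$. Because $p$ is odd, the elements of index $r$ form a disjoint union of discs
\[
B=a+\pi^r\xi+\pi^{r+1}O,\qquad O=V[\xi].
\]
Here, $a\in V$ is taken modulo $\pi^{r+1}$, and $\xi^2$ is either a nonsquare Teichm\"uller unit (the \textit{unramified} case) or $\pi$ times a Teichm\"uller unit (the \textit{ramified} case). We take $\varpi=\pi$ and $\varpi=\xi$, respectively. Up to conjugacy, there are $q^{r+1}(q-1)/2$ unramified discs and $q^{r+1}(q-1)$ ramified discs of index $r$. Let $\mcB$ contain one disc from each conjugate pair of index $1$ or $2$.

On $B$, we use the coordinate $z$ given by $x=a+\pi^r\xi+\pi^{r+1}z$. By Krasner's lemma, any element of $\Lambda_2$ with $v(z)\geq0$ lies in $B$. The compositum of the quadratic extensions of $K$ has ramification index $2$, so
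\begin{equation}\label{outside}
v(z)\leq-\tfrac12\quad\text{on }\Lambda_2\setminus B.
\end{equation}
For $h\in\Int(O)$, let $\Theta_B(h)\colon O\to O/\pi^rO$ be the function $z\mapsto h(z)-\sigma(h(z))$. It vanishes exactly when $h(O)\subseteq V+\pi^rO$. For $g\in J_k$, let $g_B\in\Int(O)$ be $g/\pi^k$ written in the coordinate $z$, and let $\Theta(g)=(\Theta_B(g_B))_{B\in\mcB}$. The map $\Theta$ is $V$-linear, and $N_k\subseteq\ker\Theta$.

\begin{Lem}\label{Kernel}
For large $s$, we have $\len(\ker\Theta/N_k)\leq22q^{-4}\kappa+9q^3$.
\end{Lem}
\begin{proof}
By Lemma \ref{Special}, we may assume that $\ell$ is positive on all points of order at most $4$, so that these lie in $\Omega$. Let $b$ equal $3$ at each $P(a,3)$, equal $-3$ at each $P'(a,3)$, equal $1$ at each $P(a,i)\in\Omega$ with $i>3$, and vanish elsewhere. Then, every $v_P(b)\geq0$.

Let $g\in\ker\Theta\cap I(m+b)$, and let $\chi$ be monic and quadratic. If $\chi$ is irreducible with a root $\alpha$ of index at most $2$, then $g(\alpha)\in\pi^kV[\alpha]$, so $g\in(\pi^k,\chi)$. Otherwise, each branch of $\chi$ passes through some $P(a,3)$ and then through a free child of it. By \eqref{multbound}, $v_P(a^\chi)\leq v_P(b)$ at all points of $\chi$ of order at least $3$, and Lemma \ref{Adjoint} gives $g\in(\pi^k,\chi)$. Thus, $\ker\Theta\cap I(m+b)\subseteq N_k$, and it suffices to bound the sum in \eqref{cost}.

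Let $P=P(a,3)$ and $P'=P'(a,3)$. These two points contribute $3(m_P-m_{P'})+9$. By Lemma \ref{Decay}, the sum of $m$ over the proper descendants $P''$ of $P$ with $n_{P''}=2$ is at most $4(m_P-m_{P'})$, and these points contribute at most twice that amount. Finally, $m_P-m_{P'}=\ell_{P'}-2\ell_P\leq2q^{-7}\kappa$ by \eqref{Uvalues}, and there are $q^3$ choices for $P$.
\end{proof}

Let $\Delta_B(M)$ be the length of the image under $\Theta_B$ of the polynomials in $\Int(O)$ of degree less than $M$. Since $\len(O/\pi^2O)=4$, we have $0\leq\Delta_B(M+1)-\Delta_B(M)\leq4$. Put
\[
M_B=\begin{cases}(q^2-1)q^{-3r-2}\kappa&\text{if $B$ is unramified},\\(q^2-1)q^{-3r-3}\kappa&\text{if $B$ is ramified}.\end{cases}
\]

\begin{Lem}\label{Image}
We have $\len\Theta(J_k)=\sum_{B\in\mcB}\Delta_B(M_B)+o(\kappa)$.
\end{Lem}
\begin{proof}
Fix $B\in\mcB$, and write $M=M_B$ and $y=(x-a)/\pi^r=\xi+\pi z$. If $B$ is unramified, let $P$ be the child of $P(a,r)$ with local parameters $\pi$ and $y^2-\xi^2$. If $B$ is ramified, let $P$ be the child of $P'(a,r+1)$ with local parameters $y$ and $(y^2-\xi^2)/\pi$. Substituting $y=\xi+\pi z$ shows that $v_P(g)$ is the least $\varpi$-adic valuation of a coefficient of $g$ as a polynomial in $z$. A monic irreducible polynomial of degree at most $2$ passes through $P$ exactly when it has a root in $B$, and then it has multiplicity $1$ at $P$ and just one such root. On $W$, the valuation $v_P$ agrees with that of the parent $Q$ of $P$, and $h_P=h_Q+1$. By \eqref{Udef} and \eqref{Uvalues}, we get $U_P=U_Q/q_L$ and
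\[
M=(q_L-1)\kappa U_P=\kappa\,m_P(U).
\]

Let $g\in J_k$, and write $g_B=\sum c_iF_i$ with $c_i\in O$. Since $v_P(g/\pi^k)\geq-\kappa U_P$, the $\varpi$-adic valuation of $c_i$ is at least $w_L(i)-M/(q_L-1)$. So, $c_i\in\pi^2O$ for $i\geq M+O(\log M)$. This gives the upper bound.

For the lower bound, let $\ell'=(\kappa U-q^2e)_+$ and $\gamma=\gamma_{m(\ell')}\in J_k$. For large $s$, Lemmas \ref{Classical}(2) and \ref{Special} give $\nu_P(\gamma)=M$ and $v_P(\gamma)=\kappa(e_P-U_P)$. Thus, $\gamma$ has exactly $M$ roots in $B$, and its other roots lie in $\Lambda_2\setminus B$. Write $\gamma=c_0\tilde\gamma(z)u(z)$, where $\tilde\gamma\in O[z]$ is the monic factor of degree $M$ that has the roots in $B$, and $u(0)=1$. By \eqref{outside}, the coefficient of $z^i$ in $u$ has valuation at least $i/2$. Hence, $u$ has an inverse of degree at most $3$ modulo $\pi^2O[z]$, and $v(c_0)=\kappa-\kappa U_P/e_P$.

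Let $h\in\Int(O)$ have degree at most $M-2q^2-4$. Its coefficients have valuation at least $-\kappa U_P/e_P$. Consider $G=uh=\gamma h/(c_0\tilde\gamma)$ as an element of $L[x]$. By \eqref{outside},
\[
v(G(\alpha))\geq k-\kappa+\tfrac12(M-\deg h)\geq2\quad\text{for }\alpha\in\Lambda_2\setminus B.
\]
The same computation with the Gauss valuation in $x$, which is $0$ on $\gamma$ and $-r-1$ on $z$, shows that $\pi^kG\in O[x]$. So, $g=\pi^k(G+G^\sigma)$ lies in $J_k$. As functions modulo $\pi^2$, we have $g_B\equiv uh$ and $g_{B'}\equiv0$ for all other $B'\in\mcB$. Therefore, $\Theta(J_k)$ contains the direct sum over $B\in\mcB$ of the images under $\Theta_B$ of the polynomials of degree at most $M_B-2q^2-7$.
\end{proof}

\begin{Lem}\label{Local}
Let $B\in\mcB$.
\begin{enumerate}[(1)]
\item If $B$ is unramified or has index $1$, then $\Delta_B(M)$ depends only on $q$, $M$, the index of $B$, and whether $B$ is ramified.
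\item If $B$ is ramified of index $2$, then $|\Delta_B(M_B)-q^{s-8}\Delta_B(q)|\leq16q^{s-8}$, and
\[
\Delta_B(q)=4q-\sum_{i=0}^{q-1}\min(2,v(i)).
\]
\end{enumerate}
\end{Lem}
\begin{proof}
We work with functions from $O$ to $O/\pi^rO$, on which $\sigma$ acts through the values. Let $Y_M$ be the $O$-span of the $F_i$ with $i<M$, so that $\Delta_B(M)=\len((1-\sigma)Y_M)$. Let $t_j(z)$ be the Teichm\"uller representative of $\delta_j(z)$. Since $q_L\geq p^2$, we have $\delta_j^{q_L}\equiv t_j$ modulo $\pi^2$. So, as functions,
\begin{equation}\label{digits}
\delta_j=t_j+\varpi\delta_{j+1},\qquad t_j^{q_L}=t_j,\qquad\sigma t_j=t_j^q.
\end{equation}
The monomials $t^i=\prod t_j^{i_j}$, with $0\leq i_j<q_L$, are congruent to the $F_i$ modulo $\varpi$, and so are linearly independent over $O/\pi^rO$. They are permuted by $\sigma$.

(1) If $r=1$, then $O/\pi O$ is either $\F_{q^2}$, or $\F_q[\varpi]/(\varpi^2)$ with $\sigma\varpi=-\varpi$. By \eqref{digits}, the expansions of the $F_i$ in the monomials do not depend on $V$, so neither does $\Delta_B(M)$.

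Let $B$ be unramified of index $2$. Then, $F_i=t^i+\pi\partial(t^i)$, where $\partial$ is the $\F_{q^2}$-linear map given on the monomials $t^i$ by $\sum_jt_{j+1}\,\partial/\partial t_j$. Let $\overline Y$ be the reduction of $Y_M$ modulo $\pi$, and let $\overline Y^\sigma$ be its set of $\sigma$-fixed elements. The fixed elements of $\pi Y_M$ form a copy of $\overline Y^\sigma$. If $\phi=\sum c_it^i\in\overline Y^\sigma$, then the sum $\tilde\phi$ with Teichm\"uller coefficients is also fixed, and the lifts of $\phi$ to $Y_M$ are the elements of $\tilde\phi+\pi(\partial\phi+\overline Y)$. So, $\phi$ has a fixed lift if and only if $(1-\sigma)\partial\phi\in(1-\sigma)\overline Y$. It follows that the length of the kernel of $1-\sigma$ on $Y_M$ does not depend on $V$, and $\len Y_M=4M$.

(2) Here, $\varpi^4=0$ in $O/\pi^2O$. Let $j=s-8$, so that $(q-1)q^j\leq M_B\leq q^{j+1}$. The values of $(t_0,\dots,t_{j-1})$ divide $O$ into $q^j$ classes, and by Hensel's lemma $\delta_j$ maps each class onto $O$. Let $Z_l$ be the module of functions given on each class by a polynomial in $\delta_j$ over $O$ of degree less than $l$. Then, $\len((1-\sigma)Z_q)=q^j\Delta_B(q)$ and $\len(Z_{l+1}/Z_l)\leq4q^j$. So, the inequality will follow from
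\[
Z_{q-4}\subseteq Y_{M_B}\subseteq Z_{q+3}.
\]
By \eqref{digits}, on each class the $\delta_i$ with $i<j$ are polynomials in $\varpi\delta_j$. Any product of them thus has degree at most $3$ in $\delta_j$, which gives the second inclusion. For the first, substitute $t_i=\delta_i-\varpi\delta_{i+1}$ into a monomial in $t_0,\dots,t_{j-1}$ with exponents less than $q$, and discard the multiples of $\varpi^4$. The result is an integer-valued polynomial of degree less than $4q^j$. Its product with $\delta_j^l$ has degree less than $(q-1)q^j$ when $l<q-4$.

Finally, an element of $\Int(O)$ of degree less than $q$ has the form $h=h_0+\varpi h_1$, with $h_0,h_1\in V[z]$ of degree less than $q$. For $z_0,z_1\in V$, Taylor's formula gives
\[
\Theta_B(h)(z_0+\varpi z_1)=2\varpi\Big(h_1(z_0)+z_1h_0'(z_0)+\frac{\varpi^2z_1^2}2h_1''(z_0)+\frac{\varpi^2z_1^3}6h_0'''(z_0)\Big).
\]
The expression in parentheses is a polynomial over $V$ of degree less than $q$ in each variable, so it vanishes modulo $\pi^2$ on $V^2$ only if its coefficients do. Thus, $\Theta_B(h)=0$ if and only if $h_1\equiv h_0'\equiv0$ modulo $\pi^2$. Counting these conditions gives the formula for $\Delta_B(q)$.
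\end{proof}

\begin{proof}[Proof of Theorem \ref{Ramification}]
We compare $\len(J_k/N_k)$ for the completions of $V$ and $V'$. By Lemma \ref{Local}(1), the sums in Lemma \ref{Image} can differ only at the $q^3(q-1)$ ramified discs of index $2$. For these discs, the value of $\Delta_B(q)$ for $V$ exceeds the value for $V'$ by the number of $i<q$ that are exactly divisible by $p$. This number is $q/p-q/p^2\geq56$. By Lemmas \ref{Kernel}, \ref{Image} and \ref{Local}(2), the length for $V$ exceeds the length for $V'$ by at least
\[
q^3(q-1)(56-32)q^{s-8}-22q^{s-4}-o(q^s)=\Big(2-\frac{24}q\Big)q^{s-4}-o(q^s).
\]
This tends to infinity with $s$. The sequence $(\lambda_d)$ is the same for $V$ and $V'$. So, if the two sequences $(\mu_d)$ differed in only finitely many degrees, then \eqref{tau} would show that the difference of the lengths is bounded.
\end{proof}

The hypotheses on $n$ and $q$ in Theorem \ref{Ramification} served to isolate one family of discs, and we know of no reason why they should be necessary.

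\begin{Ques}
Given any $n\geq2$ and any $q$, are there two DVRs with residue field $\F_q$ for which the sequences $(\mu_d)$ differ? Does $(\mu_d)$ determine the valuation of the residue characteristic in $V$?
\end{Ques}

\end{document}
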